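\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\dom}{\mathcal{D}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\gm}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\mathbf{x}}
\DeclareMathOperator{\LL}{L}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Block-diagonalization and the Douglas-Kroll-He\ss\ series]{Block-Diagonalization of Subcritical Dirac Operators and the Radius of Convergence of the Douglas-Kroll-He\ss\ Series}
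\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the radius of convergence of the Douglas-Kroll-He\ss\ series for the Dirac operator with Coulomb potential $-\gm/|\bx|$. It is the root $\gm_*$ of an explicit equation, and $0.99974<\gm_*<1$. The method therefore converges in the norm-resolvent sense for every nuclear charge $Z\le137$; J.-C.\ Cuenin had proved this for $Z\le62$. For $\gm>\gm_*$, infinitely many of the approximate electronic Hamiltonians are unbounded from below. We also extend the exact block-diagonalization, known for $Z\le124$, to all $|\gm|<1$ and to non-self-adjoint matrix potentials of the same size. The starting point is an abstract theorem on operators with gaps, which covers all form perturbations of relative norm less than one and gives the optimal bound for their angular operators.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
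\tableofcontents

\section{Introduction}

In natural units, a relativistic electron in an external potential $V$ has the Hamiltonian
\[
H=H_0+V,\qquad H_0=\begin{pmatrix}1&-\I\boldsymbol\sigma\cdot\nabla\\-\I\boldsymbol\sigma\cdot\nabla&-1\end{pmatrix},
\]
in $\H=L^2(\R^3,\C^2)\oplus L^2(\R^3,\C^2)$, where $\boldsymbol\sigma=(\sigma_1,\sigma_2,\sigma_3)$ are the Pauli matrices. We write $P_u$, $P_l$ for the projections onto the upper and lower summand. A point nucleus of charge $Z$ gives $V=-\gm/|\bx|$ with $\gm=Z\alpha$ and $\alpha^{-1}\approx137.036$. The subcritical range $\gm<1$ thus corresponds to $Z\le137$.

To obtain a two-component theory, one has to separate the positive and negative spectral subspaces $Q_\pm\H$ of $H$. For the spectral subspaces $P_\pm\H$ of $H_0$ this is done by the Foldy-Wouthuysen transformation, see \cite{Th}. Douglas and Kroll \cite{DK} and He\ss\ \cite{Hess} proposed to remove the remaining coupling order by order in $\gm$ (the DKH method). In the rigorous version of this scheme, one conjugates $H$ with the direct rotation from $P_\pm\H$ to $Q_\pm\H$ and truncates the Taylor series of the result. Siedentop and Stockmeyer \cite{SS} constructed the transformation for $Z\le93$ and proved convergence for $Z\le51$. Using a method of Langer and Tretter \cite{LT}, Cuenin \cite{Cu} raised these numbers to $124$ and $62$. For $Z\le124$ he also represented $Q_\pm\H$ as graphs over the upper and lower spinors. We know of no later improvement of these ranges, although the related minimax principles hold for all $\gm<1$, see \cite{MM1,Mu}.

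Our results are as follows.
\begin{itemize}
\item The DKH series for the point nucleus has radius of convergence exactly $\gm_*$, the root of \eqref{gstar} below. Since $137\alpha<\gm_*<1$, it converges for all $Z\le137$, but not for all $\gm<1$ (Theorem \ref{thm:DKH}).
\item For bounded potentials dominated by $\gm/|\bx|$, as in the case of an extended nucleus, it converges for all $\gm<1$ (Corollary \ref{cor:ext}).
\item The exact block-diagonalization exists, with respect to both $P_\pm$ and $P_u,P_l$, for every matrix potential with $\|V(\bx)\|\le a_0+a_1/|\bx|$ and $a_0^2+a_1^2<1$. This condition is sharp (Theorem \ref{thm:exact}).
\item In the abstract Theorems 3.1 and 3.8 of \cite{Cu}, the blocks of the perturbation must have relative norm less than $1/2$. We remove this assumption and find the optimal bound for the angular operators (Theorems \ref{thm:1} and \ref{thm:2}).
\end{itemize}
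We do not decide what happens on the circle $|\gm|=\gm_*$, and we do not treat strong magnetic fields. The value $\gm_*$ refers to the transformation used in \cite{SS,Cu}.

The proofs have two parts. First, we relate $I-(Q_+-P_+)^2$ to a product of two accretive Wiener-Hopf operators. The link between such operators and pairs of spectral subspaces comes from the state space method of Bart, Gohberg and Kaashoek \cite{BGK}; see \cite{HKR} for contractive symbols on the circle. Together with Kato's sharp resolvent bound \cite{Ka83}, this controls the transformation in $L^2$ for all complex $|\gm|<1$. Second, convergence requires control in $H^{1/2}$, and this is where $\gm_*$ appears. As in \cite{EPS,BSS,MM2}, we pass to the massless operator and use the Mellin transform. We then analyse the symbol of $Q_+$ by a comparison argument for a complex Pr\"ufer angle.

Section 2 collects the operator-theoretic tools. The abstract theorems are stated in Section 3 and those on Dirac operators in Section 4. Both are proved in Section 5.

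\section{Preliminaries}

\subsection{Notation}
We write $\LL(X,Y)$ for the bounded operators from $X$ to $Y$, and $\dom(T)$, $\sigma(T)$, $\rho(T)$ for the domain, spectrum and resolvent set of $T$. ``Invertible'' means boundedly invertible. Scalar products are linear in the first argument. We set $\C_\pm=\{\pm\re z>0\}$, $\D_c=\{|z|<c\}$ and $\D=\D_1$. A prime on an integral indicates the principal value at $0$ and $\infty$. We often use that, for bounded $S,T$ and $z\ne0$,
\begin{equation}\label{ST}
z-ST\ \text{is invertible}\iff z-TS\ \text{is invertible}.
\end{equation}

\subsection{Indefinite quadratic forms}
Let $H_0$ be an injective self-adjoint operator in a Hilbert space $\H$, with spectral projections $P_\pm$ for the two half-lines. We equip $\Q=\dom(|H_0|^{1/2})$ with the graph norm, so that $\Q\subset\H\subset\Q^*$, and identify bounded forms on $\Q$ with elements of $\LL(\Q,\Q^*)$.

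Let $T\in\LL(\Q,\Q^*)$ and suppose that $T-z$ is invertible. The restriction of $T$ to $(T-z)^{-1}\H$ is then a closed operator in $\H$ with $z$ in its resolvent set. Its domain is dense in $\Q$, and its adjoint arises in the same way from $T^*$. It is the operator \emph{associated} with the form $T$, and we denote it by the same letter. It is self-adjoint if the form is symmetric.

\begin{hypothesis}\label{hyp}
$V=B^*A\in\LL(\Q,\Q^*)$, where $A=A_0|H_0|^{1/2}$, $B=B_0|H_0|^{1/2}$ and $A_0,B_0\in\LL(\H)$.
\end{hypothesis}

For real $\eta\ne0$ we set
\[
R_0(\eta)=(H_0+\I\eta)^{-1},\qquad K(\eta)=AR_0(\eta)B^*,\qquad k=\sup_{\eta\neq0}\|K(\eta)\|.
\]

\begin{remark}\label{rem:b}
If $0\in\rho(H_0)$, every $V\in\LL(\Q,\Q^*)$ can be factorized with $B_0=I$, and then
\[
k\le b:=\big\||H_0|^{-1/2}V|H_0|^{-1/2}\big\|.
\]
Other factorizations may give a smaller $k$.
\end{remark}

Let $k<1$ and $H=H_0+V$. As in \cite{Ne}, multiplying out shows that $H+\I\eta:\Q\to\Q^*$ has the inverse
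\begin{equation}\label{res}
R(\eta)=R_0(\eta)-R_0(\eta)B^*(I+K(\eta))^{-1}AR_0(\eta).
\end{equation}
Since $\||H_0|^{1/2}R_0(\eta)\|\le|\eta|^{-1/2}$, we have, in the norm of $\LL(\H)$,
\begin{equation}\label{resbound}
\|R(\eta)\|\le C|\eta|^{-1},\qquad\||H_0|^{1/2}R(\eta)\|\le C|\eta|^{-1/2},
\end{equation}
with $C=1+\|A_0\|\|B_0\|/(1-k)$. If $0\in\rho(H_0)$, then \eqref{res} also holds at $\eta=0$.

\subsection{Spectral projections}
We quote the following result from \cite[Theorem 1.1]{LT}, in the form given in \cite[Theorem 2.4]{Cu}.

\begin{theorem}\label{thm:LT}
Let $T$ be closed and densely defined, with $\I\R\subset\rho(T)$ and $\|(T+\I\eta)^{-1}\|\to0$ as $|\eta|\to\infty$. If $\frac1\pi\int_\R'(T+\I\eta)^{-1}\rd\eta$ exists strongly, then it equals $Q_+-Q_-$ for complementary projections $Q_\pm$ which commute with $T$, and $\sigma(T|_{\ran Q_\pm})=\sigma(T)\cap\C_\pm$.
\end{theorem}

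We identify a function $f(t)$ in $L^2(\R,\H)$ with its Fourier transform $\hat f(\eta)=(2\pi)^{-1/2}\int e^{-\I\eta t}f(t)\rd t$. Let $\Pi_\pm$ be multiplication by the indicator function of $\{\pm t>0\}$, let $K$ be multiplication by $K(\eta)$, and put $W=I+K$. Because $\int\||H_0|^{1/2}R_0(\eta)x\|^2\rd\eta=\pi\|x\|^2$, the formulas
\[
\widehat{\Theta x}(\eta)=\frac{AR_0(\eta)x}{\sqrt{2\pi}},\qquad \Lambda f=\frac1{\sqrt{2\pi}}\int_\R R_0(\eta)B^*\hat f(\eta)\rd\eta
\]
define bounded operators $\Theta:\H\to L^2(\R,\H)$ and $\Lambda:L^2(\R,\H)\to\H$; the integral is a weak one.

Let $G(t)=\pm e^{-tH_0}P_\pm$ for $\pm t>0$. In the variable $t$ we have
\[
(\Theta x)(t)=AG(t)x,\qquad \Lambda f=(G*B^*f)(0),\qquad Kf=A(G*B^*f).
\]
The product $G(t)G(-t')$ equals $G(t-t')$ if $t>0>t'$, equals $-G(t-t')$ if $t<0<t'$, and vanishes if $tt'>0$. Hence
\begin{equation}\label{alg}
\Theta P_\pm=\Pi_\pm\Theta,\qquad P_\pm\Lambda=\Lambda\Pi_\mp,\qquad\Theta\Lambda=\Pi_+W-W\Pi_+.
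\end{equation}
To justify this computation, it is enough to take $A_0=B_0=I$ and to work on spectral subspaces of $H_0$ on which $H_0$ and $H_0^{-1}$ are bounded.

\begin{proposition}\label{prop:Q}
If $k<1$, then $\frac1\pi\int_\R'R(\eta)\rd\eta=Q_+-Q_-$ strongly, where
\begin{equation}\label{Qformula}
Q_\pm=P_\pm\mp\Lambda W^{-1}\Theta .
\end{equation}
Moreover, $\Theta Q_\pm=W\Pi_\pm W^{-1}\Theta$.
\end{proposition}

\begin{proof}
Integrate \eqref{res} over $\delta<|\eta|<L$ and let $\delta\to0$, $L\to\infty$. The first term tends strongly to $\pi(P_+-P_-)$. The second is $-2\pi\Lambda 1_{\{\delta<|\eta|<L\}}W^{-1}\Theta$, which tends strongly to $-2\pi\Lambda W^{-1}\Theta$. The last assertion follows from \eqref{alg} and \eqref{Qformula}.
\end{proof}

\subsection{Graph subspaces and angular operators}
For complementary projections $Q_\pm$ put
\[
F=I-(Q_+-P_+)^2=P_+Q_+P_++P_-Q_-P_-.
\]
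This operator commutes with $P_\pm$ and $Q_\pm$. It is the product, in either order, of $Q_+P_++Q_-P_-$ and $P_+Q_++P_-Q_-$, see \cite[I.4.6]{Ka}. If $F$ is invertible, then $P_\pm:Q_\pm\H\to P_\pm\H$ are therefore isomorphisms, that is,
\begin{equation}\label{graph}
Q_\pm\H=\{x+X_\pm x:x\in P_\pm\H\}
\end{equation}
with \emph{angular operators} $X_\pm\in\LL(P_\pm\H,P_\mp\H)$. If $\sigma(F)$ does not meet $(-\infty,0]$, we can define the \emph{direct rotation}
\begin{equation}\label{U}
U=(Q_+P_++Q_-P_-)F^{-1/2},\qquad F^{-1/2}=\frac1\pi\int_0^\infty(F+\lambda)^{-1}\frac{\mathrm d\lambda}{\sqrt\lambda}.
\end{equation}
It satisfies $UP_\pm=Q_\pm U$ and $U^{-1}=(P_+Q_++P_-Q_-)F^{-1/2}$.

Finally, the graphs of $X\in\LL(P_+\H,P_-\H)$ and $Y\in\LL(P_-\H,P_+\H)$ are complementary if and only if $I-YX$ is invertible \cite[Proposition 2.9]{Cu}.

\section{Main results}

In this section $0\in\rho(H_0)$.

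\begin{theorem}\label{thm:1}
Assume Hypothesis \ref{hyp} with $k<1$; by Remark \ref{rem:b}, it is sufficient that $b<1$. Then the following hold.
\begin{itemize}
\item[\rm i)] There is a closed operator $H$ associated with $H_0+V$. Its domain is a core for $|H_0|^{1/2}$, and $\I\R\subset\rho(H)$.
\item[\rm ii)] The operators \eqref{Qformula} are complementary projections commuting with $H$, and $\sigma(H|_{Q_\pm\H})=\sigma(H)\cap\C_\pm$.
\item[\rm iii)] $\sigma(F)\cap(-\infty,0]=\emptyset$. Hence \eqref{graph} holds, and $U^{-1}HU$ is block-diagonal with respect to $P_+\H\oplus P_-\H$. If $V$ is symmetric, $U$ is unitary.
\item[\rm iv)] If $b<1$, then
\[
\|X_\pm\|\le\tan\Big(\frac12\arcsin b\Big)=\frac{b}{1+\sqrt{1-b^2}}.
\]
\end{itemize}
\end{theorem}

\begin{remark}
The bound in iv) has the shape of the Davis-Kahan $\sin2\Theta$ theorem \cite{DaK}. It is attained for every $b=\sin2\theta$ with $0\le\theta<\pi/4$: take $H_0=\sigma_3$ and $H=\cos2\theta\,(\cos2\theta\,\sigma_3+\sin2\theta\,\sigma_1)$. For $b=1$ the gap may close.
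\end{remark}

\begin{remark}
Let $\rho$ be the largest norm of the four blocks of $|H_0|^{-1/2}V|H_0|^{-1/2}$. Theorem 3.1 of \cite{Cu} assumes $b<1$ and $\rho<1/2$, and gives $\|X_\pm\|\le\sqrt{\rho/(2-3\rho)}$. Since $b\le2\rho$, the bound in iv) is smaller whenever $0<\rho<1/2$. For symmetric $V$, \cite[Theorem 3.3]{Cu} only needs $\rho<1$; we do not claim to recover that abstract statement.
\end{remark}

Now let $V$ be symmetric with $k\le1$, and consider $H(\gm)=H_0+\gm V$ for $\gm\in\D$. Theorem \ref{thm:1} applies with $B$ replaced by $\bar\gm B$. The projections $Q_\pm(\gm)=P_\pm\mp\gm\Lambda(I+\gm K)^{-1}\Theta$ are holomorphic in $\LL(\H)$, and so are $F(\gm)$ and $U(\gm)$. From $Q_\pm(\bar\gm)^*=Q_\pm(\gm)$ we get $U(\bar\gm)^*=U(\gm)^{-1}$.

\begin{definition}\label{def}
Let $0<\gm_0\le1$. We say that \emph{the DKH method converges on} $\D_{\gm_0}$ if the following hold.
\begin{itemize}
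\item[a)] $U(\gm)^{\pm1}$ are holomorphic on $\D_{\gm_0}$ with values in $\LL(\Q)$. Thus $U(\gm)^{-1}H(\gm)U(\gm)$ is associated with the holomorphic family of forms
\[
\widehat H(\gm)=U(\bar\gm)^*H(\gm)U(\gm)=\sum_{n=0}^\infty\gm^n\widehat H_n\in\LL(\Q,\Q^*).
\]
\item[b)] Let $0<\gm_1<\gm_2<\gm_0$. For all large $N$ and all $|\gm|\le\gm_1$, there is an invertible operator associated with $\widehat H^N(\gm)=\sum_{n\le N}\gm^n\widehat H_n$. It is self-adjoint for real $\gm$, its domain is a core for $|H_0|^{1/2}$, and
\[
\|\widehat H^N(\gm)^{-1}-\widehat H(\gm)^{-1}\|\le C(\gm_1/\gm_2)^N
\]
with $C$ independent of $N$ and $\gm$.
\end{itemize}
\end{definition}

The operators $\widehat H^N(\gm)$ are the approximants of \cite[Theorem 3.8]{Cu}.

\begin{theorem}\label{thm:2}
Let $V$ be symmetric with $k\le1$. The DKH method converges on $\D$ in each of the following cases:
\begin{itemize}
\item[\rm i)] $V\in\LL(\H)$;
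\item[\rm ii)] $V\dom(H_0)\subset\H$ and $\|VH_0^{-1}\|\le1$.
\end{itemize}
\end{theorem}

In case ii), interpolation gives $b\le1$, so the assumption on $k$ is no restriction.

\section{Application to Dirac operators}

\subsection{The free Dirac operator}
Let $D_m=-\I\boldsymbol\alpha\cdot\nabla+m\beta$ with the standard Dirac matrices. From now on $H_0=D_1$ and $\Q=H^{1/2}(\R^3,\C^4)$. We use the following known facts.

\begin{proposition}\label{prop:known}
Let $m>0$.
\begin{itemize}
\item[\rm i)] $|\bx|^{-1}\le\frac\pi2\sqrt{-\Delta}$.
\item[\rm ii)] $\||\bx|^{-1/2}D_m^{-1}|\bx|^{-1/2}\|\le1$.
\item[\rm iii)] For $-1<\gm<1$, the operator associated with $D_m-\gm/|\bx|$ has no spectrum in $(-m\sqrt{1-\gm^2},m\sqrt{1-\gm^2})$.
\item[\rm iv)] $\|P_l-P_-\|=1/\sqrt2$.
\end{itemize}
\end{proposition}

Here i) is Kato's inequality \cite{He}. The bound ii) was conjectured in \cite{Ne}; for a proof see \cite[Section 2]{Ka83}. For iii) see \cite[Section 7.4]{Th}, and for iv) see \cite[Section 4.4]{Cu}.

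\subsection{Assumptions on the potential}

\begin{hypothesis}\label{hyp:V}
$V$ is a measurable $4\times4$ matrix function, not necessarily Hermitian, and $\|V(\bx)\|\le w(\bx)^2:=a_0+a_1/|\bx|$ with $a_0,a_1\ge0$.
\end{hypothesis}

By Kato's inequality, Hypothesis \ref{hyp} holds with $A=w$ and $B=V^*/w$. The next lemma shows that $k\le(a_0^2+a_1^2)^{1/2}$.

\begin{lemma}\label{lem:w}
If $m\ge0$ and $m^2+\eta^2\ge1$, then $\|w(D_m+\I\eta)^{-1}w\|\le(a_0^2+a_1^2)^{1/2}$. If $a_0=0$, this holds whenever $m^2+\eta^2>0$.
\end{lemma}

\begin{proof}
Writing $m+\I\eta=\mu e^{\I\theta}$, we have $D_m+\I\eta=e^{\I\theta\beta/2}D_\mu e^{\I\theta\beta/2}$. So we may assume $\eta=0$, and the case $a_0=0$ is Proposition \ref{prop:known} ii).

Let $m\ge1$, and let $c$ be real with $c^2(a_0^2+a_1^2)<1$. Then $T=D_m-ca_1/|\bx|:\Q\to\Q^*$ is invertible by \eqref{res}. By Proposition \ref{prop:known} iii), $I-ca_0T^{-1}$ is invertible in $\H$, and hence in $\Q$ by \eqref{ST}. Thus $D_m-cw^2:\Q\to\Q^*$ is invertible. By \eqref{ST} again, so is $I-c\,wD_m^{-1}w$. As $wD_m^{-1}w$ is self-adjoint, the bound follows.
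\end{proof}

\subsection{Block-diagonalization and convergence of the DKH method}

\begin{theorem}\label{thm:exact}
Assume Hypothesis \ref{hyp:V} with $a_0^2+a_1^2<1$. Then assertions {\rm i)--iii)} of Theorem \ref{thm:1} hold. Moreover, $Q_+\H$ is the graph of some $X_u\in\LL(P_u\H,P_l\H)$, and $Q_-\H$ is the graph of some $X_l\in\LL(P_l\H,P_u\H)$. Consequently,
\[
\begin{pmatrix}I&X_l\\X_u&I\end{pmatrix}^{-1}H\begin{pmatrix}I&X_l\\X_u&I\end{pmatrix}
\]
is block-diagonal with respect to $P_u\H\oplus P_l\H$.
\end{theorem}

For Hermitian $V$, the condition in \cite{Cu} is $a_0+\frac12(\frac\pi2+\frac2\pi)a_1<1$. Ours cannot be relaxed: if $a_0^2+a_1^2=1$ and $0<a_1<1$, then $0$ is an eigenvalue of $H_0-a_0-a_1/|\bx|$.

Theorem \ref{thm:2} i) and Lemma \ref{lem:w} give the following corollary. By Newton's theorem, it covers every nucleus with a bounded, spherically symmetric charge density and $Z\alpha<1$.

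\begin{corollary}\label{cor:ext}
If $V$ is Hermitian and bounded, and $\|V(\bx)\|\le1/|\bx|$, then the DKH method for $H_0+\gm V$ converges on $\D$.
\end{corollary}

For the point nucleus the answer is different. With $\nu=\sqrt{1-\gm^2}$, consider the equation
\begin{equation}\label{gstar}
\sqrt{\frac{1-\gm}{1+\gm}}\;\frac{1+g_\gm}{1-g_\gm}=\frac{\pi-2}{\pi+2},\qquad 
g_\gm:=2\left|\frac{\Gamma\big(\frac{1+\nu+\I\gm}2\big)}{\Gamma\big(\frac{\nu+\I\gm}2\big)}\right|^2 .
\end{equation}

\begin{theorem}\label{thm:DKH}
Equation \eqref{gstar} has exactly one root $\gm_*$ in $(0,1)$, and $\gm_*>0.99974$. For $H(\gm)=H_0-\gm/|\bx|$ the following hold.
\begin{itemize}
\item[\rm i)] The DKH method converges on $\D_{\gm_*}$.
\item[\rm ii)] The series $\sum\gm^n\widehat H_n$ and $\sum\gm^nP_+\widehat H_nP_+$ have radius of convergence exactly $\gm_*$ in $\LL(\Q,\Q^*)$.
\item[\rm iii)] For each $\gm>\gm_*$ there are infinitely many $N$ such that the form $\widehat H^N(\gm)$ is unbounded from below on $P_+\Q$.
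\end{itemize}
\end{theorem}

Since $137\alpha=0.999737\ldots$, part i) covers all $Z\le137$. A numerical evaluation, which we do not use, gives $\gm_*\approx0.99976$.

\section{Proofs of the main results}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:1}}]
Parts i) and ii) follow from \eqref{res}, \eqref{resbound}, Theorem \ref{thm:LT} and Proposition \ref{prop:Q}.

iii) For an operator $T$ in $L^2(\R,\H)$, let $T_\pm$ denote its compression to $\ran\Pi_\pm$. Call $T$ \emph{coercive} if $\re T\ge c$ for some $c>0$. Coercive operators are invertible, and their inverses, compressions and sums are again coercive. As $\|K\|<1$, the operator $W$ is coercive.

Let $\lambda\ge0$. By \eqref{alg} and \eqref{Qformula}, the restriction of $F+\lambda$ to $P_\pm\H$ is
\[
1+\lambda\mp(\Lambda\Pi_\mp W^{-1})\,\Theta,
\]
where $\Theta$ maps $P_\pm\H$ into $\ran\Pi_\pm$. We also have $\Theta\Lambda\Pi_\mp=\pm\Pi_\pm W\Pi_\mp$. By \eqref{ST}, it suffices to invert the following operator in $\ran\Pi_\pm$:
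\[
1+\lambda-\Pi_\pm W\Pi_\mp W^{-1}=\lambda+W_\pm(W^{-1})_\pm=W_\pm\big(\lambda(W_\pm)^{-1}+(W^{-1})_\pm\big).
\]
Both factors on the right are coercive, which proves iii).

For later use we note that
\begin{equation}\label{X}
X_+=-\Lambda(W_+)^{-1}\Theta|_{P_+\H}.
\end{equation}
Indeed, let $x\in P_+\H$ and $f=(W_+)^{-1}\Theta x$. By \eqref{alg}, $\Lambda f\in P_-\H$ and $\Theta(x-\Lambda f)=Wf$. Hence $Q_-(x-\Lambda f)=0$ by \eqref{Qformula}.

iv) We use the indefinite inner products of \cite{LT,Cu}, with a sharper accretivity estimate. Let $\sqrt\mu=b/(1+\sqrt{1-b^2})$, so that $2\sqrt\mu=b(1+\mu)$. Let $\mathcal J$ be either $\mu P_+-P_-$ or $P_+-\mu P_-$. From $(|\mathcal J|-\mu)(|\mathcal J|-1)=0$ we get
\[
(1+\mu)(|\mathcal J|v,v)=\|\mathcal Jv\|^2+\mu\|v\|^2\ge2\sqrt\mu\,\|\mathcal Jv\|\|v\|.
\]
For $u\in\dom(H)$ and $v=|H_0|^{1/2}u$ it follows that
\[
\re(\mathcal Ju,Hu)\ge(|\mathcal J|v,v)-b\|\mathcal Jv\|\|v\|\ge0.
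\]
Therefore, for $x\in Q_\pm\H$,
\[
\pm(\mathcal Jx,x)=\frac1\pi\int_\R'\re\big(\mathcal JR(\eta)x,HR(\eta)x\big)\rd\eta\ge0.
\]
The two choices of $\mathcal J$ give $\|X_+\|^2\le\mu$ and $\|X_-\|^2\le\mu$.
\end{proof}

The convergence proofs rely on the following criterion. Its first half is the analyticity argument of \cite{SS,Cu}.

\begin{lemma}\label{lem:R}
In the setting of Definition \ref{def}, the DKH method converges on $\D_{\gm_0}$ if the following holds on that disc:
\begin{itemize}
\item[\rm(R)] $Q_+(\gm)$ is locally bounded in $\LL(\Q)$, and $F(\gm)+\lambda$ is invertible in $\LL(\Q)$ for all $\lambda\ge0$.
\end{itemize}
Condition {\rm(R)} is satisfied if there are operators $Q'(\gm)\in\LL(\H)$ such that
\begin{itemize}
\item[\rm a)] $Q'(\gm)$ is locally bounded in $\LL(\Q)$;
\item[\rm b)] $Q_+(\gm)-Q'(\gm)$ is locally bounded in $\LL(\H,\Q)$;
\item[\rm c)] with $F'(\gm):=I-(Q'(\gm)-Q'(0))^2$, the operator $F'(\gm)+\lambda$ is invertible in both $\LL(\H)$ and $\LL(\Q)$ for all $\lambda\ge0$.
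\end{itemize}
\end{lemma}

\begin{proof}
Assume (R). The function $(Q_+(\gm)u,v)$ is holomorphic for $u\in\Q$ and $v\in\H$, and $\H$ is dense in $\Q^*$. By local boundedness, $Q_+(\gm)$ is holomorphic in $\LL(\Q)$. By \eqref{U}, so are $U(\gm)^{\pm1}$. Hence $\widehat H(\gm)\in\LL(\Q,\Q^*)$ is holomorphic and invertible. Cauchy's estimates give $\widehat H^N(\gm)-\widehat H(\gm)=O((\gm_1/\gm_2)^N)$ in this space, uniformly for $|\gm|\le\gm_1$. By a Neumann series, $\widehat H^N(\gm)$ is invertible for large $N$, and the same estimate holds for the inverses in $\LL(\Q^*,\Q)$, hence in $\LL(\H)$. The remaining properties follow from Section 2.2.

Now assume a)--c). The first half of (R) is clear, and $F-F'\in\LL(\H,\Q)$. Given $v\in\Q$, Theorem \ref{thm:1} provides a unique $u\in\H$ with $(F+\lambda)u=v$. Then $(F'+\lambda)u=v-(F-F')u\in\Q$, so $u\in\Q$ by c).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:2}}]
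i) The difference $R(\eta)-R_0(\eta)=-\gm R_0(\eta)VR(\eta)$ has norm $O((1+|\eta|)^{-3/2})$ in $\LL(\H,\Q)$, locally uniformly in $\gm$. So Lemma \ref{lem:R} applies with $Q'(\gm)=P_+$.

ii) The form $\widetilde V=|H_0|^{1/2}V|H_0|^{-1/2}$ has $b\le1$, so Theorem \ref{thm:1} applies to $H_0+\gm\widetilde V$ for $\gm\in\D$. The isomorphism $|H_0|^{-1/2}:\H\to\Q$ intertwines the resolvent of this operator with that of $H(\gm)$. It therefore intertwines the spectral projections, and (R) follows from Theorem \ref{thm:1} iii) and \eqref{Qformula}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:exact}}]
Theorem \ref{thm:1} applies by Lemma \ref{lem:w}. We show that $Q_+\H$ and $P_l\H$ are complementary, which is equivalent to the existence of $X_u$. The statement for $Q_-\H$ then follows by considering $-\mathcal CH\mathcal C^*=H_0-\mathcal CV\mathcal C^*$, where $\mathcal C=\left(\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\right)$.

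By Proposition \ref{prop:known} iv), $P_l\H$ is the graph of a bounded Fourier multiplier $Y:P_-\H\to P_+\H$. We must invert $I-YX_+$. By \eqref{X} and \eqref{ST}, this amounts to inverting
\[
W_++\Theta Y\Lambda=I+K',\qquad K':=\Pi_+K+\Theta Y\Lambda,
\]
in $L^2(\R_+,\H)$. We claim that $\|K'\|\le(a_0^2+a_1^2)^{1/2}$.

Since $B^*=w\cdot V/w^2$ and $\|V/w^2\|\le1$, it suffices to prove the claim for $A=B=w$. Let $f\in C_0^\infty(\R_+\times(\R^3\setminus\{0\}),\C^4)$ and
\[
\psi(t)=(G*wf)(t)+G(t)Y\Lambda f,\qquad t>0.
\]
Then $K'f=w\psi$, $\psi\in H^1(\R_+\times\R^3,\C^4)$ and $(\partial_t+H_0)\psi=wf$. Moreover, $\psi(0)=\Lambda f+Y\Lambda f\in P_l\H$, so the upper component of $\psi$ vanishes at $t=0$.

Let $d=\partial_t+1$ with domain $H_0^1(\R_+)$, so that $d^*=-\partial_t+1$ with domain $H^1(\R_+)$. The operator $d$ is bijective and $\|du\|\ge\|u\|$. Hence $d=\mathcal U|d|$ with $\mathcal U$ unitary and $|d|\ge1$. The boundary value problem for $\psi$ now reads
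\[
wf=\begin{pmatrix}d&-\I\boldsymbol\sigma\cdot\nabla\\-\I\boldsymbol\sigma\cdot\nabla&-d^*\end{pmatrix}\psi
=\begin{pmatrix}\mathcal U&0\\0&I\end{pmatrix}\big(-\I\boldsymbol\alpha\cdot\nabla+|d|\beta\big)\begin{pmatrix}I&0\\0&\mathcal U^*\end{pmatrix}\psi.
\]
The outer factors are unitary and commute with $w$. The spectral theorem for $|d|$ gives $\|w\psi\|\le\sup_{m\ge1}\|wD_m^{-1}w\|\,\|f\|$, and Lemma \ref{lem:w} proves the claim.
\end{proof}

The proof of Theorem \ref{thm:DKH} needs some preparation. Let $r=|\bx|$, and let $\H_1$ be the subspace of total angular momentum $1/2$. It is spanned by the spinors
\begin{equation}\label{channel}
\frac1{\sqrt{8\pi}\,r}\Big(u_1(r)+u_2(r)+\I\big(u_1(r)-u_2(r)\big)\frac{\boldsymbol\alpha\cdot\bx}r\Big)\zeta,\qquad\zeta\in\C^4,
\end{equation}
with $u=(u_1,u_2)\in L^2(\R_+,\C^2)$, and it reduces $D_m$ and $|\bx|^{-1}$. Formula \eqref{channel} identifies $\H_1$ with four copies of $L^2(\R_+,\C^2)$. On each copy the massless operator $D_0-\gm/|\bx|$ acts as
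\[
h=J\partial_r+\frac{\sigma_3-\gm}r,\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]

For $\eps=\pm$, introduce polar coordinates $r=\varrho\sin\phi$, $t=\eps\varrho\cos\phi$ in the quadrant $r>0$, $\eps t\ge0$. The function $\varrho^s\Phi(\phi)$ is annihilated by $\partial_t+h$ if and only if
\begin{equation}\label{ode}
\dot\Phi=\big[(\eps s-\gm\cot\phi)J+\cot\phi\,\sigma_1+\eps(\sigma_3-\gm)\big]\Phi,\qquad0<\phi\le\pi/2.
\end{equation}
For $\gm\in\D$ let $\nu=\sqrt{1-\gm^2}$ and $\omega=\sqrt{(1-\gm)/(1+\gm)}$, both with positive real part. The point $\phi=0$ is a regular singular point with exponents $\pm\nu$. There is a unique solution $\Phi_\eps(\phi;s,\gm)=\phi^\nu\big((1,\omega)^{\rm t}+O(\phi)\big)$, and $\phi^{-\nu}\Phi_\eps$ is holomorphic for $|\phi|<\pi$, $s\in\C$, $\gm\in\D$.

As long as $\Phi_\eps$ is not parallel to $(1,\pm\I)^{\rm t}$, it is a multiple of $(\cos\chi_\eps,\sin\chi_\eps)^{\rm t}$, where the complex Pr\"ufer angle $\chi_\eps(\phi;s,\gm)$ solves
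\begin{equation}\label{pruefer}
\dot\chi_\eps=\frac{\cos(2\chi_\eps+\eps\phi)}{\sin\phi}+\eps s-\gm\cot\phi,\qquad\chi_\eps(0)=\tfrac12\arccos\gm.
\end{equation}
We put $\chi_0=\arctan\frac{\pi-2}{\pi+2}=0.218\ldots$ and note that $\chi_0>\pi/16$.

\begin{lemma}\label{lem:real}
For $s=0$ and $0\le\gm<1$, the angles $\chi_\pm$ exist on $[0,\pi/2]$ and take values in $(0,\pi/2)$. Moreover:
\begin{itemize}
\item[\rm i)] $\partial_\gm\chi_\pm<0$ and $\pm\partial_s\chi_\pm>0$ for $\phi>0$.
\item[\rm ii)] For $\gm=0$ we have $\pi/2\le2\chi_++\phi\le\pi$ and $\chi_+(\pi/2)=\chi_0=\pi/2-\chi_-(\pi/2)$.
\item[\rm iii)] Equation \eqref{gstar} is equivalent to $\chi_-(\pi/2)=\chi_0$. It has a unique root $\gm_*\in(0,1)$, and $\gm_*>0.99974$.
\item[\rm iv)] For $\gm\ge0.99974$ we have $\chi_-<\pi/4$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $y(\phi)={}_2F_1(\nu+\I\gm,\nu-\I\gm;\nu+\frac12;\sin^2\frac\phi2)$ solves $\ddot y+2\nu\cot\phi\,\dot y=y$. Substitution in \eqref{ode} shows that
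\[
\Phi_\pm=e^{\mp\gm\phi}(\sin\phi)^\nu\,\big(y\pm\dot y,\ \omega(y\mp\dot y)\big)^{\rm t}.
\]
The hypergeometric series has positive coefficients, so $g=\dot y/y\ge0$. Since $\dot g=1-g^2-2\nu g\cot\phi$ and $g(0)=0$, we have $g\le\tanh\phi$. Thus
\begin{equation}\label{tan}
\tan\chi_\pm=\omega\,\frac{1\mp g}{1\pm g}\in(0,\omega e^{\pi}].
\end{equation}
This proves the first assertion. It also proves iv), because $\omega<0.0115$ there.

i) Differentiating \eqref{pruefer}, we see that $v=-\partial_\gm\chi_\eps$ and $v=\eps\partial_s\chi_\eps$ solve $\dot v=cv+\cot\phi$ and $\dot v=cv+1$, respectively, with a real function $c=-2\nu/\phi+O(1)$. In the first case $v(0)=1/(2\nu)$. In the second, $v(0)=0$ and $\dot v(0)=1/(1+2\nu)$. In both cases $v$ is positive for small $\phi>0$, and an integrating factor shows that it stays positive.

ii) For $\gm=0$ we have $y=\phi/\sin\phi$ and $\chi_\pm=\pi/4\mp\arctan g$. Here $g=1/\phi-\cot\phi\le\tan(\phi/2)$ and $g(\pi/2)=2/\pi$.

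iii) Gauss's formula
\[
{}_2F_1\big(a,a';\tfrac{a+a'+1}2;\tfrac12\big)=\frac{\sqrt\pi\,\Gamma(\frac{a+a'+1}2)}{\Gamma(\frac{a+1}2)\Gamma(\frac{a'+1}2)},
\]
applied to $y$ and $\dot y$, gives $g(\pi/2)=g_\gm$. This proves the equivalence. By i), ii) and \eqref{tan}, $\chi_-(\pi/2)$ decreases strictly from $\pi/2-\chi_0$ to $0$ as $\gm$ runs through $[0,1)$. So $\gm_*$ exists and is unique.

For the lower bound we use
\[
\frac{\mathrm d}{\mathrm d\phi}\log\frac{1+g}{1-g}=2-2\nu\cot\phi\,\frac{2g}{1-g^2}\ge2-2\nu\Big(\frac1\phi-\frac\phi3\Big)\sinh2\phi
\]
and
\[
\int_0^{\pi/2}\Big(\frac1\phi-\frac\phi3\Big)\sinh2\phi\rd\phi=\int_0^\pi\frac{\sinh x}x\rd x-\frac{\pi\cosh\pi-\sinh\pi}{12}<5.47-2.07.
\]
Hence $\tan\chi_-(\pi/2)\ge\omega e^{\pi-6.8\nu}$. At $\gm=0.99974$ we have $\omega>0.0114$ and $\nu<0.0229$, so this exceeds $0.225>\tan\chi_0$.
\end{proof}

The next lemma is the central step. Let $\Sigma=\{s\in\C:-\frac12\le\re s\le0\}$.

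\begin{lemma}\label{lem:complex}
For $s\in\Sigma$ and $|\gm|<\gm_*$, the vectors $\Phi_+(\pi/2;s,\gm)$ and $\Phi_-(\pi/2;s,\gm)$ are linearly independent. Let $\mathsf Q(s,\gm)$ be the projection onto the first along the second. Then
\[
q(s,\gm):=\tr\big(\mathsf Q(s,0)\mathsf Q(s,\gm)\big)\notin(-\infty,0].
\]
As $\im s\to\pm\infty$, we have $\mathsf Q\to\frac12(I\pm\sigma_2)$ and $q\to1$, uniformly in $\re s$ and $\gm$.
\end{lemma}

\begin{proof}
Since $\Phi_\eps(\phi;s,-\gm)$ is parallel to $\sigma_1\Phi_{-\eps}(\phi;s,\gm)$, we may assume $\re\gm\ge0$. Write $\chi_\eps=\xi_\eps+\I\upsilon_\eps$. Then \eqref{pruefer} becomes
\begin{align}
\dot\xi_\eps&=\cosh2\upsilon_\eps\,\frac{\cos(2\xi_\eps+\eps\phi)}{\sin\phi}+\eps\re s-\re\gm\cot\phi,\label{xi}\\
\dot\upsilon_\eps&=-\sinh2\upsilon_\eps\,\frac{\sin(2\xi_\eps+\eps\phi)}{\sin\phi}+\eps\im s-\im\gm\cot\phi.\label{ups}
\end{align}
At $\phi=0$ we have $0<2\xi_\eps<\pi$ and $\cos2\xi_\eps\cosh2\upsilon_\eps=\re\gm$.

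\smallskip
\emph{Step 1: barriers.} Choose $\gm'$ with $\max(\re\gm,0.99974)<\gm'<\gm_*$, and put $\ell_+=\chi_+(\cdot\,;0,0)$ and $\ell_-=\chi_-(\cdot\,;0,\gm')$. By Lemma \ref{lem:real},
\[
\cos(2\ell_++\phi)\le0\le\cos(2\ell_--\phi),\qquad\ell_+(\pi/2)=\chi_0<\ell_-(\pi/2).
\]
We claim that, as long as the angles exist,
\begin{equation}\label{barrier}
-\phi/2\le\xi_+\le\ell_+,\qquad\ell_-\le\xi_-\le\pi/2+\phi/8.
\end{equation}
By continuity in $\gm$ we may assume $\re\gm>0$. Then all four inequalities are strict at $\phi=0$. At a first point of contact $\phi<\pi/2$, equation \eqref{xi} and $\cosh2\upsilon_\eps\ge1$ would give
\begin{align*}
\xi_+=-\phi/2:&\quad\dot\xi_+\ge(1-\cos\phi)/\sin\phi-\tfrac12>-\tfrac12,\\
\xi_+=\ell_+:&\quad\dot\xi_+-\dot\ell_+\le\re s-\re\gm\cot\phi<0,\\
\xi_-=\ell_-:&\quad\dot\xi_--\dot\ell_-\ge-\re s+(\gm'-\re\gm)\cot\phi>0,\\
\xi_-=\pi/2+\phi/8:&\quad\dot\xi_-\le-\cos(3\pi/8)+\tfrac12<\tfrac18.
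\end{align*}
Each of these is impossible at a first contact, so \eqref{barrier} holds.

\smallskip
\emph{Step 2: the angles exist on $[0,\pi/2]$.} The function $v=e^{\I(2\chi_\eps+\eps\phi)}$ is $e^{\I\eps\phi}$ times a quotient of linear forms in $\Phi_\eps$, so it is meromorphic in $\phi$. The angle can only cease to exist at a point $\phi_1>0$ where $v=0$ or $v=\infty$. We have
\[
\dot v=\I(1+v^2)/\sin\phi+\I v(2\eps s-2\gm\cot\phi+\eps).
\]
As $\phi\uparrow\phi_1$, this gives $v\sim-\I(\phi_1-\phi)/\sin\phi_1$ or $1/v\sim\I(\phi_1-\phi)/\sin\phi_1$. In both cases $2\xi_\eps+\eps\phi\to-\pi/2$ modulo $2\pi$. But by \eqref{barrier} and Lemma \ref{lem:real}, $2\xi_\eps+\eps\phi$ stays in a compact subset of $(-\pi/2,\pi]$.

\smallskip
\emph{Step 3: the value of $q$.} At $\phi=\pi/2$, \eqref{barrier} and $\pi/16<\chi_0<\pi/4$ yield
\[
\chi_0-\pi/2<\xi_+\le\chi_0<\xi_-<\chi_0+\pi/2.
\]
So the numbers $z_\pm=e^{2\I(\chi_\pm(\pi/2)-\chi_0)}$ satisfy $\im z_+\le0<\im z_-$. In particular they differ, which proves linear independence. Let a superscript $0$ denote the value for $\gm=0$ and the same $s$. With all angles taken at $\pi/2$,
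\begin{equation}\label{q}
q=\frac{\sin(\chi_--\chi_+^0)\sin(\chi_-^0-\chi_+)}{\sin(\chi_--\chi_+)\sin(\chi_-^0-\chi_+^0)}=\frac{M(z_-)}{M(z_-^0)},\qquad M(z):=\frac{z-z_+^0}{z-z_+}.
\end{equation}
The function $M$ has neither a zero nor a pole in the open upper half-plane. It therefore maps this half-plane onto a convex set (a disc, a half-plane or the point $1$) which does not contain $0$. The quotient of two points of such a set cannot lie in $(-\infty,0]$.

\smallskip
\emph{Step 4: large $\tau=\im s$.} Fix a small $\delta>0$ with $\cos3\delta-\gm_*>\sin\delta$. Then $\xi_\eps(0)\in(\delta,\pi/2-\delta)$. For $\phi\le\delta$, the right-hand side of \eqref{xi} is positive at $\xi_\eps=\delta$ and negative at $\xi_\eps=\pi/2-\delta$. Hence $\sin(2\xi_\eps+\eps\phi)\ge\sin\delta$ on $[0,\delta]$.

Put $p=\eps\operatorname{sign}(\tau)\upsilon_\eps$, and choose $C>\sup_\D|\arccos|$ with $\sinh2C\sin\delta>1$. By \eqref{ups}, $\dot p>0$ wherever $p=-C$ in $(0,\delta]$, so $p(\delta)\ge-C$. On $[\delta,\pi/2]$ we have
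\[
\dot p\ge|\tau|-(1+|\sinh2p|)/\sin\delta.
\]
Given $L>C$, for large $|\tau|$ we thus have $\dot p\ge|\tau|/2$ wherever $|p|\le L$, and hence $p(\pi/2)\ge L$. Consequently $\tan\chi_\eps(\pi/2)\to\eps\operatorname{sign}(\tau)\,\I$ uniformly, which is the last assertion.
\end{proof}

Next we identify $\mathsf Q$ with the symbol of the massless spectral projection. The Mellin transform $\tilde u(s)=\int_0^\infty r^{-s-1}u(r)\rd r$, taken on $\re s=-\frac12$, is a multiple of a unitary map on $L^2(\R_+)$. For a bounded $2\times2$ matrix function $\mathsf m$ on this line, let $\mathrm{Op}(\mathsf m)$ be the operator in $\H_1$ which acts on each copy by $\tilde u\mapsto\mathsf m\tilde u$.

If $f\in C_0^\infty(\R_+)$ and $Y_l$ is a normalized spherical harmonic of degree $l$, then (see \cite{He,Ya})
\[
\big\|(-\Delta)^{1/4}(r^{-1}fY_l)\big\|^2=\frac1\pi\int_\R\left|\frac{\Gamma(\frac{l+2+\I\tau}2)}{\Gamma(\frac{l+1+\I\tau}2)}\right|^2|\tilde f(\I\tau)|^2\rd\tau.
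\]
Only $l=0,1$ occur in \eqref{channel}. By Stirling's formula,
\begin{equation}\label{norm}
\|u\|_\Q^2\asymp\|u\|^2+\int_\R(1+|\tau|)|\tilde u(\I\tau)|^2\rd\tau.
\end{equation}
By approximation this extends to all $u$ with $u,ru'\in L^2((1+r^{-1})\mathrm dr)$.

Suppose that $\mathsf m$ is holomorphic near $\Sigma$ and bounded on $\Sigma$, and let $u\in C_0^\infty(\R_+,\C^2)$. Then $\mathsf m\tilde u$ decays rapidly in $\Sigma$. Shifting the contour in the inversion formula shows that $\mathrm{Op}(\mathsf m)u$ belongs to the class just described, and that its Mellin transform on $\I\R$ is again $\mathsf m\tilde u$. Such $u$ are dense in $\Q_1:=\Q\cap\H_1$, so
\begin{equation}\label{mult}
\|\mathrm{Op}(\mathsf m)\|_{\LL(\H_1)}+\|\mathrm{Op}(\mathsf m)\|_{\LL(\Q_1)}\le C\sup_\Sigma\|\mathsf m\|.
\end{equation}

By Lemma \ref{lem:w}, Proposition \ref{prop:Q} applies to the unperturbed operator $D_0$ with $A=|\bx|^{-1/2}$, $B=-\bar\gm|\bx|^{-1/2}$ and $\gm\in\D$. Denote the resulting operators \eqref{res} and \eqref{Qformula} by $R'(\eta)$ and $Q'_\pm(\gm)$.

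\begin{lemma}\label{lem:symbol}
For $|\gm|<\gm_*$ we have $Q'_+(\gm)|_{\H_1}=\mathrm{Op}(\mathsf Q(\cdot,\gm))$.
\end{lemma}

\begin{proof}
In this proof $G$, $K$, $W$ and $\Theta$ refer to $D_0$. Let $a\in C_0^\infty(\R)$ and $s=-\frac12+\I\tau$. Put
\[
\Psi(t,r)=\frac1{2\pi}\int_\R a(\tau)\varrho^s\Phi_\eps(\phi;s,\gm)\rd\tau\quad\text{for }\eps t\ge0,
\]
and $\Psi=0$ for $\eps t<0$. The boundary value $u=\Psi(0,\cdot)$ has Mellin transform $a(\tau)\Phi_\eps(\pi/2;s,\gm)$. By Lemma \ref{lem:complex}, these functions for $\eps=\pm$ span a dense subspace. It therefore suffices to show that $Q'_{-\eps}u=0$.

An integration by parts in $\tau$ gives $|\Psi|\le C\varrho^{-1/2}(1+|\log\varrho|)^{-1}\phi^{\re\nu}$. Regarding $\Psi$ as a spinor on $\R^4$ by \eqref{channel}, we conclude that $f:=A\Psi\in L^2(\R^4)$. In the sense of distributions,
\[
(\partial_t+D_0)\Psi=\eps\,\delta(t)u-B^*f.
\]
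The axis $\bx=0$ does not contribute: since $\Psi\in L^2_{\rm loc}$, cutting off a test function at distance $c$ from the axis causes an error $O(c^{1/2})$.

The function $\Psi_1=\eps Gu-G*B^*f$ solves the same equation, and $A\Psi_1=\eps\Theta u-Kf\in L^2(\R^4)$. Thus $\Psi-\Psi_1$ is a tempered harmonic function on $\R^4$, hence a polynomial. As $|\bx|^{-1/2}(\Psi-\Psi_1)\in L^2$, it vanishes. This means $Wf=\eps\Theta u$. By Proposition \ref{prop:Q},
\[
\Theta Q'_{-\eps}u=\eps W\Pi_{-\eps}f=0,
\]
and $\Theta$ is injective because $A$ is.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:DKH}}]
The assertions about $\gm_*$ are contained in Lemma \ref{lem:real}.

\smallskip
i) We verify (R) on $\H_1^\perp$ and $\H_1$ separately. Functions in $\H_1^\perp$ have vanishing spherical means. For them, Hardy's inequality improves to $\||\bx|^{-1}\psi\|\le\frac23\|\nabla\psi\|\le\frac23\|H_0\psi\|$. So (R) holds on $\H_1^\perp$ by the proof of Theorem \ref{thm:2} ii).

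On $\H_1$ we apply Lemma \ref{lem:R} with $Q'=Q'_+$. By Lemma \ref{lem:complex}, $\mathsf Q$ is bounded on $\Sigma$, locally uniformly in $\gm\in\D_{\gm_*}$. So a) follows from Lemma \ref{lem:symbol} and \eqref{mult}.

By \eqref{resbound} and the identity $R(\eta)-R'(\eta)=-R(\eta)\beta R'(\eta)$, we have
\[
\big\||D_0|^{1/2}(R(\eta)-R'(\eta))\big\|\le C\min(|\eta|^{-1/2},|\eta|^{-3/2}),
\]
locally uniformly in $\gm$. This is integrable in $\eta$, and $Q_+-Q'_+$ is locally bounded in $\LL(\H)$. This gives b).

The matrix $\mathsf Q(s,\gm)-\mathsf Q(s,0)$ has trace zero, so its square is the scalar $1-q(s,\gm)$. Thus $F'=\mathrm{Op}(q)$. By Lemma \ref{lem:complex}, $(q+\lambda)^{-1}$ is bounded on $\Sigma$ for $\lambda\ge0$, and \eqref{mult} gives c).

\smallskip
ii), iii) \emph{Step 1: reduction to a scalar function.} On $\H_1$ put
\[
S(\gm)=U(\gm)P_+=Q_+(\gm)P_+F(\gm)^{-1/2},\qquad
\mathsf S(s,\gm)=q(s,\gm)^{-1/2}\mathsf Q(s,\gm)\mathsf Q(s,0).
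\]
For small $|\gm|$, the difference $S(\gm)-\mathrm{Op}(\mathsf S(\cdot,\gm))$ is uniformly bounded in $\LL(\H_1,\Q_1)$. This follows from b), the binomial series and
\[
(I-F)^n-(I-F')^n=\sum_{j<n}(I-F')^j(F'-F)(I-F)^{n-1-j},
\]
because $I-F$ is small in $\LL(\H_1)$ and $I-F'$ is small in both $\LL(\H_1)$ and $\LL(\Q_1)$.

The form of $h$ is multiplication by $\I\tau J+\sigma_3-\gm$ on the line $s=\I\tau$, and $\beta$ is bounded. For $u\in C_0^\infty(\R_+,\C^2)$ we therefore have, uniformly for small $|\gm|$,
\[
(\widehat H(\gm)P_+u,P_+u)=\frac1{2\pi}\int_\R\big(\mathsf T(\tau,\gm)\tilde u(\I\tau),\tilde u(\I\tau)\big)\rd\tau+O(\|u\|\|u\|_\Q),
\]
where $\mathsf T(\tau,\gm)=\mathsf S(\I\tau,\bar\gm)^*(\I\tau J+\sigma_3-\gm)\mathsf S(\I\tau,\gm)$. By Cauchy's formula, the same relation holds for the Taylor coefficients $\widehat H_n$ and $\mathsf T_n(\tau)$, with a constant depending on $n$. With $u_\kappa(r)=\kappa^{1/2}u(\kappa r)$ we obtain
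\begin{equation}\label{scaling}
\lim_{\kappa\to\infty}\kappa^{-1}(\widehat H_nP_+u_\kappa,P_+u_\kappa)=\frac1{2\pi}\int_\R\big(\mathsf T_n(\tau)\tilde u(\I\tau),\tilde u(\I\tau)\big)\rd\tau.
\end{equation}

Fix $\tau\in\R$, let $e=\Phi_+(\pi/2;\I\tau,0)$, and define
\[
E(\gm)=(\mathsf T(\tau,\gm)e,e)=\sum_nE_n\gm^n,\qquad|\gm|<\gm_*.
\]
The coefficients $E_n$ are real, since $\mathsf T$ is Hermitian for real $\gm$. Let $c_\tau$ be the radius of convergence of this series. Each $\mathsf T_n$ is continuous and grows at most linearly. In \eqref{scaling} take $u=\delta^{1/2}r^{\I\tau}\theta(\delta\log r)e$, where $\theta\in C_0^\infty(\R)$ has $L^2$-norm one, and let $\delta\to0$. The right-hand side then tends to $E_n$. In view of \eqref{norm}, we conclude:
\begin{itemize}
\item[(A)] The radius of convergence of $\sum\gm^nP_+\widehat H_nP_+$ is at most $c_\tau$.
\item[(B)] If $\gm$ is real and $\sum_{n\le N}E_n\gm^n<0$, then $\widehat H^N(\gm)$ is unbounded from below on $P_+\Q$.
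\end{itemize}

\emph{Step 2: a branch point.} Since $\overline{q(s,\gm)}=q(\bar s,\bar\gm)$, we have
\begin{equation}\label{E}
\begin{gathered}
E(\gm)=L(\gm)\,q(\I\tau,\gm)^{-1/2}q(-\I\tau,\gm)^{-1/2},\\
L(\gm):=\big((\I\tau J+\sigma_3-\gm)\mathsf Q(\I\tau,\gm)e,\mathsf Q(\I\tau,\bar\gm)e\big).
\end{gathered}
\end{equation}
For small $\tau$ we have $L(0)\ne0$, because $\cos2\chi_0\ne0$.

At $(s,\gm)=(0,\gm_*)$, Lemma \ref{lem:real} shows that the angles in \eqref{q} satisfy
\[
0<\chi_+<\chi_+^0=\chi_-<\chi_-^0<\pi/2.
\]
Hence $\mathsf Q$ and $q$ are holomorphic near this point, and $q$ is a nonvanishing multiple of $\chi_--\chi_+^0$. By Lemma \ref{lem:real} i), both partial derivatives of this difference are negative there. So there is a small disc $\Delta$ centred at $\gm_*$ in which $q(s,\cdot)$, for small $s$, has exactly one zero $\hat\gm(s)$. This zero is simple, $\hat\gm(0)=\gm_*$, and $\hat\gm'(0)<0$.

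For small $\tau\ne0$, the points $\hat\gm(\pm\I\tau)$ are thus distinct and non-real. The function $L$ is holomorphic on $\D_{\gm_*}\cup\Delta$ and does not vanish identically. By \eqref{E}, the meromorphic continuation of $E^2$ to this set has odd order at $\hat\gm(\I\tau)$. Therefore
\[
\gm_*\le c_\tau\le|\hat\gm(\I\tau)|\longrightarrow\gm_*\qquad(\tau\to0).
\]
Together with (A) and i), this proves ii).

\smallskip
\emph{Step 3.} Let $\gm>\gm_*$, and choose $\tau\ne0$ so small that $c_\tau<\gm$ and $c_\tau\in\Delta$. The functions $q(\pm\I\tau,\cdot)$ have no real zero in $\Delta$. By \eqref{E}, $E$ continues analytically across the point $c_\tau$. The power series
\[
\sum_{N=0}^\infty\Big(\sum_{n\le N}E_n\gm^n\Big)z^N=\frac{E(\gm z)}{1-z}
\]
thus has radius of convergence $c_\tau/\gm<1$, but is regular at $z=c_\tau/\gm$. By Pringsheim's theorem, infinitely many of its coefficients are negative. Now (B) proves iii).
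\end{proof}

\begin{remark}
At $\tau=0$, formulas \eqref{E} and \eqref{tan} give, with the angles taken at $\phi=\pi/2$,
\begin{align*}
\frac{E(\gm)}{E(0)}&=(1-\gm)\,\frac{1-\tan\chi_0\cot\chi_-}{1-\tan\chi_0\tan\chi_+}\\
&=1-\frac12\Big(\frac\pi2+\frac2\pi\Big)\gm+\frac18\Big(\frac\pi2-\frac2\pi\Big)^2\gm^2+O(\gm^3).
\end{align*}
The Taylor polynomials of order one and two first vanish at $0.906\ldots$ and $1.006\ldots$. These are the known critical couplings of the Brown-Ravenhall operator \cite{EPS} and the Jansen-He\ss\ operator \cite{BSS}. The function itself first vanishes at $\gm_*$.
\end{remark}

\end{document}
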